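\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\dd}{\mathtt{d}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{The Capped Optimal Stopping Problem for the Maximum Process
via the Wiener--Hopf Factorisation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Kyprianou and Ott's solution of the American lookback
optimal stopping problem, with or without a cap, for a spectrally negative
L\'evy process. The Wiener--Hopf factorisation and one integration show that the
candidate value function is the potential of an explicit nonnegative function
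carried by the stopping region. Optimality then follows from the strong Markov
property. The differential equation for the boundary is solved in all parameter
regimes by one substitution. No stochastic calculus is used, and the L\'evy
measure may have atoms.
\end{abstract}

\section{Introduction}

Consider a spectrally negative L\'evy process $X=\{X_t:t\geq0\}$ relative to a
filtration $\mathbb{F}$ that satisfies the natural conditions. As usual,
processes with monotone paths are excluded. For $(x,s)$ in
$E:=\{(x,s)\in\R^2:x\leq s\}$, we write $\P_{x,s}$ for the law under which
$X_0=x$ and the running maximum is $\overline X_t=s\vee\sup_{u\leq t}X_u$, and we
put $\P=\P_{0,0}$. Fix a discount rate $q>0$, a strike $K>0$ and a cap
$\epsilon\in(\log K,\infty]$. The problem studied here is
\begin{equation}\label{problem}
V^*_\epsilon(x,s):=\sup_\tau\E_{x,s}\big[e^{-q\tau}G(\overline X_\tau)\big],
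\qquad G(s):=(e^{s\wedge\epsilon}-K)^+.
\end{equation}
The supremum runs over all $[0,\infty]$-valued $\mathbb{F}$-stopping times, and
the payoff on $\{\tau=\infty\}$ is
$\limsup_{t\to\infty}e^{-qt}G(\overline X_t)$.

Without a cap, \eqref{problem} was solved for linear Brownian motion by
Pedersen~\cite{Ped} and by Guo and Shepp~\cite{GS}, and for a jump-diffusion by
Gapeev~\cite{Gap}. The zero-strike problem is the Russian option of Shepp and
Shiryaev~\cite{SS}, treated for spectrally negative processes in~\cite{AKP} and,
with a cap, in~\cite{Ott}. The general solution of \eqref{problem} is due to
Kyprianou and Ott~\cite{KO}: one stops when the drawdown $\overline X-X$ reaches
$g(\overline X)$, where $g$ solves a first-order differential equation, in line
with Peskir's maximality principle~\cite{Pes}.

The proof in~\cite{KO} constructs $g$ from the direction field of that equation,
in three separate regimes. It verifies optimality with the It\^o--Meyer formula,
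which calls for the generator of $X$, two derivatives of a scale function and a
distinction according to path variation. Further arguments deal with starting
points below the strike and with the removal of the cap. The later extension to
Markov additive processes~\cite{CKV} also proceeds by guess and verify, and takes
the existence of the boundary as a hypothesis. Baurdoux~\cite{Bau} has a direct
argument for the uncapped Russian option, but it rests on a reduction to one
dimension which a positive strike does not allow.

Our aim is to prove both main theorems of~\cite{KO}, together with the existence
and uniqueness of $g$, by a simpler route. We show that the candidate value
function $V$ satisfies
\begin{equation}\label{idea}
V(x,s)=\E_{x,s}\big[f(X_\ee,\overline X_\ee)\big],
\end{equation}
where $\ee$ is an independent exponential time of rate $q$, and $f\geq0$ vanishes
outside the stopping region. Since $\overline X_\ee$ and
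$\overline X_\ee-X_\ee$ are independent under $\P$, the right-hand side is a
single integral. The equation for $g$ says that its integrand is an exact
derivative. This one computation covers every starting point, both types of path
variation and both finite and infinite $\epsilon$.

Representing a value function as a potential is an established idea. It is the
early exercise premium formula of Kim~\cite{Kim} and Jacka~\cite{Jac}, which
Peskir~\cite{Pes2} used for the Russian option with finite horizon. The work
closest in method is that of Mordecki and Salminen~\cite{MS}, who combine the
representation with the Wiener--Hopf factorisation for rewards depending on $X$
alone; see also~\cite{Sur,CST,EK}. The form of the solution, and the
approximation of the uncapped boundary by solutions on bounded intervals, come
from~\cite{KO,Pes}. What is added here is the direct evaluation of \eqref{idea}
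for the pair $(X,\overline X)$ and the uniform treatment of the differential
equation. No result of~\cite{KO} is used.

Section~\ref{prelim} collects the facts that we quote, and Section~\ref{regimes}
puts the parameter regimes into a common notation. Section~\ref{candidate}
motivates \eqref{idea}. The results are stated in Section~\ref{main}, illustrated
in Section~\ref{example} and proved in Section~\ref{proofs}.

\section{Preliminaries}\label{prelim}

Let $\psi(\theta)=\log\E[e^{\theta X_1}]$ for $\theta\geq0$. For $p\geq0$, let
$\Phi(p)$ be the largest root of the convex equation $\psi(\theta)=p$. Then
$\Phi(0)=0$ if and only if $\psi'(0+)\geq0$. We abbreviate $\Phi=\Phi(q)>0$.

The scale function $W=W^{(q)}$ vanishes on $(-\infty,0]$, is continuous and
strictly increasing on $(0,\infty)$, and satisfies
\[
\int_0^\infty e^{-\theta y}W(y)\,dy=\frac1{\psi(\theta)-q},\qquad\theta>\Phi.
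\]
One has $W(0+)=1/\dd$ if $X$ has bounded variation and drift $\dd>0$, and
$W(0+)=0$ otherwise. The second scale function is
$Z(y)=Z^{(q)}(y)=1+q\int_0^yW(u)\,du$ for $y\in\R$. All of this can be found in
\cite[Chapter~8]{Kyp}.

The only fluctuation identity we need is the following (see
\cite[Theorem~VI.5 and Section~VII.1]{Ber} or \cite[Section~8.1]{Kyp}).

\medskip\noindent\textsl{Wiener--Hopf factorisation.}
Let $\ee$ be exponential with rate $q$ and independent of $X$. Under $\P$, the
variables $M:=\overline X_\ee$ and $Y:=\overline X_\ee-X_\ee$ are independent.
The variable $M$ is exponential with rate $\Phi$, while $Y$ has the law of
$-\inf_{t\leq\ee}X_t$ and
\[
\E[e^{-\theta Y}]=\frac q\Phi\,\frac{\theta-\Phi}{\psi(\theta)-q},
\qquad\theta>\Phi.
\]

Divide the last formula by $\theta$ and invert the Laplace transform. This gives
$\P[Y\leq y]=\frac q\Phi W(y)-q\int_0^yW(u)\,du$ for $y>0$, and therefore
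\begin{equation}\label{tail}
T(y):=\P[Y\geq y]=Z(y)-\frac q\Phi W(y)\quad(y\in\R),
\qquad \P[Y=0]=\frac q\Phi W(0+).
\end{equation}

Since $X$ is not a subordinator, $\P[X_1<-\delta]>0$ for some $\delta>0$. Almost
surely, the i.i.d.\ increments $X_{n+1}-X_n$ then contain arbitrarily long runs
of values below $-\delta$. It follows that $T>0$ everywhere and that
\begin{equation}\label{drawdown}
\limsup_{t\to\infty}\,(\overline X_t-X_t)=\infty\qquad\P_{x,s}\text{-a.s.}
\end{equation}
Finally, define
\[
r(y):=\frac{qW(y)}{Z(y)}=\Phi\Big(1-\frac{T(y)}{Z(y)}\Big)\quad(y>0),
\qquad r(0):=qW(0+).
\]
On $(0,\infty)$, the function $T$ is positive and nonincreasing, while $Z$
increases strictly to infinity. Hence $r$ is a continuous, strictly increasing
bijection from $[0,\infty)$ onto $[r(0),\Phi)$.

\section{The different parameter regimes}\label{regimes}

Throughout, we assume that one of the two main cases of~\cite{KO} holds:
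\begin{itemize}
\item $q>0$ and $\epsilon<\infty$;
\item $q>0\vee\psi(1)$ and $\epsilon=\infty$, in which case $\Phi>1$.
\end{itemize}
For $s>\log K$ put $\rho(s):=e^s/(e^s-K)$, which decreases strictly from $\infty$
to $1$. Set
\[
\beta:=\begin{cases}\log\big(K/(1-\dd/q)\big),
&\text{if $X$ has bounded variation and $\dd<q$},\\
\infty,&\text{otherwise},\end{cases}
\qquad c:=\epsilon\wedge\beta.
\]
Thus $\rho(s)>r(0)$ exactly when $s<\beta$.

If $c<\infty$, put $k:=0$. If $c=\infty$, then $r(0)\leq1<\Phi$, and we let
$k\geq0$ be the unique solution of $r(k)=1$. In the latter case $k=0$ when
$W(0+)=1/q$, and otherwise $k$ is the positive root of $Z=qW$, called $k^*$
in~\cite{KO}. In every regime,
\begin{equation}\label{gap}
\rho(s)>r(k)\qquad\text{for }\log K<s<c.
\end{equation}

\section{Candidate solution}\label{candidate}

This section is motivation only. A payment $G$ is worth the same as interest
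$qG$ paid for ever. One may therefore expect the value to equal the discounted
interest collected during the time spent in the stopping region. This is
\eqref{idea} with $f=G$ on that region. If the region is $\{s-x\geq g(s)\}$, the
Wiener--Hopf factorisation gives, for $v(s)=V(s,s)$,
\[
v(s)=\int_s^\infty\Phi e^{-\Phi(y-s)}G(y)\,T(g(y))\,dy,
\qquad\text{so that}\qquad v'=\Phi v-\Phi G\,T(g).
\]
With the ansatz $v=GZ(g)$ and \eqref{tail}, this reads $v'=qGW(g)$, which below
the cap is the equation of~\cite{KO}:
\begin{equation}\label{ode}
g'(s)=1-\frac{e^sZ(g(s))}{(e^s-K)\,qW(g(s))}.
\end{equation}
One adjustment is needed when $\beta<\epsilon$. The stopping region then contains
a piece of the diagonal on which the process spends positive time while the
payoff grows at rate $\dd e^s$. This growth has to be deducted from the interest.

\section{Main results}\label{main}

\subsection{The solution of the ODE}

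The first statement contains the five cases of \cite[Lemma~6.1]{KO}. (Numbers of
results in~\cite{KO} refer to the arXiv version.)

\begin{lem}\label{odelem}
Equation \eqref{ode} has exactly one solution $g:(\log K,c)\to(0,\infty)$ with
$g(c-)=k$. It is strictly decreasing and tends to $\infty$ as
$s\downarrow\log K$. The function $v:=GZ(g)$ satisfies $v'=qGW(g)$ on
$(\log K,c)$, and the limit
\[
A:=\lim_{s\downarrow\log K}(e^s-K)Z(g(s))
\]
exists and lies in $(0,\infty)$.
\end{lem}

If $c<\infty$, we set $g=0$ on $[c,\infty)$. In all cases $g$ is then continuous
and nonincreasing on $(\log K,\infty)$.

\subsection{The solution of the stopping problem}

Define
\begin{equation}\label{V}
V(x,s):=\begin{cases}(e^{s\wedge\epsilon}-K)\,Z(x-s+g(s)),&s>\log K,\\
Ae^{-\Phi(\log K-x)},&s\leq\log K,\end{cases}
\end{equation}
and
\[
D:=\{(x,s)\in E:s>\log K,\ s-x\geq g(s)\},\qquad
\tau^*:=\inf\{t\geq0:(X_t,\overline X_t)\in D\}.
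\]
The next result is Theorem~6.2 of~\cite{KO} when $\epsilon<\infty$, and
Theorem~6.4 of~\cite{KO} when $\epsilon=\infty$.

\begin{thm}\label{mainthm}
In both main cases, $V^*_\epsilon=V$ on $E$ and $\tau^*$ is optimal. In
particular,
\[
A=\E_{\log K,\log K}\big[e^{-q\tau^*}(e^{\overline X_{\tau^*}\wedge\epsilon}-K)\big].
\]
Moreover,
\begin{equation}\label{finite}
\P_{x,s}[\tau^*<\infty]=\begin{cases}
1,&\text{if $s>\log K$ or $\psi'(0+)\geq0$},\\
e^{-\Phi(0)(\log K-x)},&\text{otherwise}.\end{cases}
\end{equation}
\end{thm}

\begin{rem}
For $\psi'(0+)<0$, the arXiv version of~\cite{KO} gives the probability in
\eqref{finite} as $e^{-\Phi(q)(\log K-x)}$ for all $(x,s)$. That expression
exceeds one when $x>\log K$, and \eqref{finite} is its corrected form. Note also
that \cite{KO} requires the L\'evy measure to be atomless in the bounded
variation case. We never differentiate $W$, so this assumption is not needed.
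\end{rem}

The theorem is a quick consequence of the following identity. Put
\begin{equation}\label{f}
f(x,s):=G(s)\,1_D(x,s)-\frac\dd q\,e^s\,1_{\{x=s,\ \beta<s<\epsilon\}},
\end{equation}
where the second term is absent unless $\beta<\epsilon$. For
$\beta<s<\epsilon$ we have $(s,s)\in D$ and $\dd e^s/q<e^s-K$. So $f\geq0$ on
$E$, and $f=0$ outside $D$.

\begin{prop}\label{rep}
For all $(x,s)\in E$,
\[
V(x,s)=\E_{x,s}\big[f(X_\ee,\overline X_\ee)\big]
=\E_{x,s}\Big[\int_0^\infty qe^{-qt}f(X_t,\overline X_t)\,dt\Big].
\]
\end{prop}

\section{Example}\label{example}

Let $X$ be a linear Brownian motion, and let $\gamma_1<0<\gamma_2=\Phi$ be the
roots of the quadratic equation $\psi(\theta)=q$. Then $\beta=\infty$ and, for
$y\geq0$,
\[
Z(y)=\frac{\gamma_2e^{\gamma_1y}-\gamma_1e^{\gamma_2y}}{\gamma_2-\gamma_1},
\qquad T(y)=e^{\gamma_1y}.
\]
For $\epsilon=\infty$, formula \eqref{V} is the solution of~\cite{Ped,GS}. With
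or without a cap, Proposition~\ref{rep} gives
\[
V^*_\epsilon(s,s)=\gamma_2\int_s^\infty e^{-\gamma_2(y-s)+\gamma_1g(y)}
(e^{y\wedge\epsilon}-K)\,dy,\qquad s\geq\log K.
\]

\section{Proof of main results}\label{proofs}

\begin{proof}[Proof of Lemma~\ref{odelem}]
The map $\log Z$ is an increasing $C^1$ diffeomorphism of $(0,\infty)$ onto
itself. Define $R:\R\to[0,\Phi)$ by $R(\log Z(y))=r(y)$ for $y\geq0$ and $R=r(0)$
on $(-\infty,0)$. This function is bounded, continuous and nondecreasing. We
write $R^{-1}$ for the inverse of its restriction to $[0,\infty)$. The
substitution $w=\log Z(g)$ turns \eqref{ode} into
\begin{equation}\label{w}
w'(s)=R(w(s))-\rho(s),
\end{equation}
and we seek a positive solution on $(\log K,c)$ with
$w(c-)=\lambda:=\log Z(k)$.

\smallskip\noindent\textsl{Uniqueness.}
If $w$ and $\tilde w$ are two such solutions, then $(w-\tilde w)^2$ is
nondecreasing, because $R$ is. It tends to zero at $c$, so it vanishes.

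\smallskip\noindent\textsl{Existence.}
Take a finite $n\in(\log K,c]$. Since $R$ is bounded and continuous, Peano's
theorem provides a solution $w_n$ of \eqref{w} on all of $(\log K,n]$ with
$w_n(n)=\lambda$. We claim that $w_n'\leq0$. Suppose that $w_n'(a)>0$ for some
$a<n$. By the monotonicity of $R$ and $\rho$, we have $w_n'(u)>0$ at every
$u\geq a$ where $w_n(u)\geq w_n(a)$. So $w_n$ cannot fall below $w_n(a)$ on
$[a,n]$. Hence $r(k)=R(w_n(n))\geq R(w_n(a))>\rho(a)$, contrary to \eqref{gap}.

If $c<\infty$, take $w=w_c$. If $c=\infty$, the claim shows that
$|w_n'|\leq\rho$ and that
\[
\lambda\leq w_n(s)\leq R^{-1}(\rho(s))
\qquad\text{whenever $s\leq n$ and $\rho(s)<\Phi$}.
\]
The condition $\rho(s)<\Phi$ holds for all large $s$, as $\Phi>1$. By the
Arzel\`a--Ascoli theorem, $w_n$ converges locally uniformly along some sequence
$n\to\infty$. The limit $w$ is nonincreasing and solves \eqref{w} on
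$(\log K,\infty)$, as the integral form of the equation shows. It inherits the
displayed bounds, so $w(s)\to R^{-1}(1)=\lambda$ as $s\to\infty$.

In either case $w$ is constant on no interval, since by \eqref{w} this would
make $\rho$ constant there. So $w$ is strictly decreasing and $w>\lambda\geq0$.

\smallskip\noindent\textsl{Behaviour at $\log K$.}
On $(\log K,c)$ we have $(\log v)'=\rho+w'=r(g)$, which is the identity
$v'=qGW(g)$. Since $r$ is bounded, $\log v$ has a finite limit at $\log K$. Thus
$A\in(0,\infty)$. As $G(s)\to0$, it follows that $Z(g(s))\to\infty$ and hence
$g(s)\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{rep}]
Fix $(x,s)\in E$ and define, for $y\in\R$,
\[
F(y):=V(y,y\vee s),\qquad h(y):=\E\big[f(y-Y,\,y\vee s)\big].
\]
Under $\P_{x,s}$, the pair $(X_\ee,\overline X_\ee)$ has the law of
$(x+M-Y,\,(x+M)\vee s)$. By the Wiener--Hopf factorisation,
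\begin{equation}\label{single}
\E_{x,s}\big[f(X_\ee,\overline X_\ee)\big]
=\int_x^\infty\Phi e^{-\Phi(y-x)}h(y)\,dy.
\end{equation}
By Lemma~\ref{odelem}, $F$ is continuous, and it is $C^1$ outside a finite set.
We claim that, outside a finite set,
\begin{equation}\label{exact}
h=F-F'/\Phi.
\end{equation}
There are four ranges of $y$ to check.
\begin{enumerate}
\item[(i)] $y\vee s\leq\log K$. Here $h=0$, and $F$ is a multiple of
$e^{\Phi y}$.

\item[(ii)] $y<s$ and $s>\log K$. With $z=y-s+g(s)$ we have $h(y)=G(s)T(z)$,
$F(y)=G(s)Z(z)$ and $F'(y)=qG(s)W(z)$. So \eqref{exact} follows from
\eqref{tail}.

\item[(iii)] $y>s$ and $\log K<y<c$. Here $h=G\,T(g)$ and $F=v=GZ(g)$, while
$F'=qGW(g)$ by Lemma~\ref{odelem}. Again \eqref{exact} follows from
\eqref{tail}.

\item[(iv)] $y>s$ and $y>c$. Here $g(y)=0$ and $F=G$. If $y>\epsilon$, then
$h=G$ and $F'=0$. If $\beta<y<\epsilon$, then $F'(y)=e^y$ and, by \eqref{tail},
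\[
h(y)=G(y)-\frac\dd q\,e^y\,\P[Y=0]=G(y)-e^y/\Phi.
\]
\end{enumerate}
By \eqref{exact}, the integrand in \eqref{single} is the derivative of
$-e^{-\Phi(y-x)}F(y)$. This function vanishes as $y\to\infty$. Indeed, $g$ is
nonincreasing, so $F(y)=O(1)$ if $\epsilon<\infty$, and $F(y)=O(e^y)$ if
$\epsilon=\infty$, in which case $\Phi>1$. The integral therefore equals
$F(x)=V(x,s)$. The second equality of the proposition is obtained by integrating
over the law of $\ee$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
First, the payoff on $\{\tau=\infty\}$ is almost surely zero. This is clear for
$\epsilon<\infty$. For $\epsilon=\infty$, the positive martingale
$e^{\Phi X_t-qt}$ has almost surely bounded paths. Hence
$\overline X_t\leq qt/\Phi+O(1)$, and $\Phi>1$ gives
$e^{-qt+\overline X_t}\to0$.

Let $\tau$ be any stopping time. Split the time integral in
Proposition~\ref{rep} at $\tau$ and apply the strong Markov property of
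$(X,\overline X)$ to obtain
\begin{equation}\label{split}
V(x,s)=\E_{x,s}\Big[\int_0^\tau qe^{-qt}f(X_t,\overline X_t)\,dt\Big]
+\E_{x,s}\big[e^{-q\tau}V(X_\tau,\overline X_\tau)1_{\{\tau<\infty\}}\big].
\end{equation}
We know that $f\geq0$. Also $V(x,s)\geq G(s)$ on $E$, because $Z\geq1$ and $A>0$.
So \eqref{split} yields
$V(x,s)\geq\E_{x,s}[e^{-q\tau}G(\overline X_\tau)]$.

Now take $\tau=\tau^*$. The first term in \eqref{split} vanishes, since $f=0$
outside $D$. The set $D$ is closed, because $g$ is continuous and tends to
infinity at $\log K$. By right-continuity,
$(X_{\tau^*},\overline X_{\tau^*})\in D$ on $\{\tau^*<\infty\}$. On $D$ we have
$V=G$, because $Z=1$ on $(-\infty,0]$. Hence
$V(x,s)=\E_{x,s}[e^{-q\tau^*}G(\overline X_{\tau^*})]$. This proves that
$V^*_\epsilon=V$ and that $\tau^*$ is optimal. The choice $x=s=\log K$ gives the
formula for $A$.

It remains to prove \eqref{finite}. Once $\overline X$ has exceeded $\log K$, the
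threshold $g(\overline X_t)$ is finite and nonincreasing in $t$. By
\eqref{drawdown}, the events $\{\tau^*<\infty\}$ and
$\{\overline X_\infty>\log K\}$ therefore agree almost surely. The latter event
is certain if $s>\log K$. If $s\leq\log K$, its probability is
$e^{-\Phi(0)(\log K-x)}$, as one sees by letting $q\downarrow0$ in the law of
$M$. This equals one when $\psi'(0+)\geq0$.
\end{proof}

\end{document}
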